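\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^{n+1}_+}
\newcommand{\Do}{\mathcal{D}^{1,2}_0}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Sharp Hardy-Sobolev inequalities on convex domains]{Sharp Hardy-Sobolev inequalities with boundary distance weights on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hardy-Sobolev inequality weighted by the distance to the boundary holds on every convex domain with the sharp constant of the half space, provided that the exponent is close to the Sobolev exponent. A restriction on the exponent is necessary in every dimension at least four: for other exponents slabs have a worse constant, and on a suitable ellipsoid the half space constant is both sharp and achieved. This disproves a conjecture of Sun and Wang and a conjecture of Wang and Zhu.
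\end{abstract}
\maketitle

\section{Introduction}

\subsection{A brief review of the sharp constant}
Write $N=n+1$ and $x=(y,t)\in\R^n\times\R$. Unless stated otherwise, we assume that
\[
n\ge2,\qquad 0<\beta<2^*:=\frac{2N}{N-2}.
\]
We set
\[
q=2+\frac{2\beta}{N},\qquad s=2-\frac{N-2}{N}\beta,\qquad\text{so that}\quad (N-2)q=2(N-s).
\]
For a domain $\Omega\subsetneq\R^{n+1}$, let $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, and let $\Do(\Omega)$ be the completion of $C_0^\infty(\Omega)$ in the norm $\|\nabla u\|_2$. Define
\[
J_\Omega[u]=\frac{\int_\Omega|\nabla u|^2dx}{(\int_\Omega\delta^{-s}|u|^qdx)^{2/q}},\qquad
\mu_{n+1,\beta}(\Omega)=\inf_{u\in\Do(\Omega)\setminus\{0\}}J_\Omega[u],
\]
and $\mu^*_{n+1,\beta}=\mu_{n+1,\beta}(\Rp)$, where $\Rp=\{t>0\}$. We usually drop the subscripts.

At the two endpoints of the range of $\beta$, all convex domains have the same constant. For $\beta=2^*$ it is the Sobolev constant $S$ of Aubin and Talenti \cite{Au,Ta}. For $\beta=0$ it is $1/4$, and the inequality is Hardy's inequality
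\begin{equation}\label{hardy}
\int_\Omega\frac{u^2}{\delta^2}\,dx\le4\int_\Omega|\nabla u|^2dx\qquad(\Omega\text{ convex});
\end{equation}
see Marcus, Mizel and Pinchover \cite{MMP}. They also proved that the Hardy constant of a bounded $C^2$ domain is achieved exactly when it is less than $1/4$.

The intermediate exponents were studied by Chen and Li \cite{CL} and by Wang and Zhu \cite{WZ}. We shall use the following results.

\begin{thmA}[{\cite[Theorem 1.2, Propositions 1.3--1.5, Remark 3.1]{WZ}}]\
\begin{itemize}
\item[(a)] $\mu^*$ is positive and achieved.
\item[(b)] If $\partial\Omega$ has a tangent plane at some point, then $\mu(\Omega)\le\mu^*$. If $\Omega$ is bounded and Lipschitz, then $\mu(\Omega)>0$.
\item[(c)] If $\Omega$ is a bounded $C^1$ domain and $\mu(\Omega)<\mu^*$, then $\mu(\Omega)$ is achieved.
\item[(d)] If $\Omega$ is a ball, then $\mu(\Omega)=\mu^*$ and it is not achieved.
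\end{itemize}
\end{thmA}

Wang and Zhu conjectured that the converse of (c) holds. They also asked whether $\mu(\Omega)<\mu^*$ for every bounded non-convex $C^1$ domain.

The closest later work is that of Sun and Wang \cite{SW}. In the plane they showed, by conformal mapping, that $\mu(\Omega)=\mu^*$ for all convex domains, and that the constant of a bounded $C^2$ domain is achieved exactly when the domain is not convex. In all dimensions they showed that a point of negative mean curvature forces $\mu(\Omega)<\mu^*$. For $\beta=1$ and $N\ge18$ they reached the same conclusion from a non-umbilic point of zero mean curvature. Neither kind of point exists on a convex domain. For $n\ge2$ they proved that $\mu(\Omega)$ equals $\mu^*$ and is not achieved if $\Omega$ is $C^2$ close to a ball. They asked whether $\mu(\Omega)=\mu^*$ for every smooth convex domain, and conjectured that the constant of a bounded convex domain is never achieved. They left both points open even for ellipsoids.

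\subsection{Sharp inequality on convex domains}
Our first result extends the sharp half space inequality of \cite{WZ} to all convex domains, for a range of exponents that depends only on the dimension. Neither boundedness nor smoothness is assumed.

\begin{theorem}\label{thm1}
For every $n\ge2$ there is $\beta_1(n)\in(0,2^*)$ such that, for $\beta_1(n)\le\beta<2^*$ and every convex domain $\Omega\subsetneq\R^{n+1}$,
\begin{equation}\label{main}
\mu^*_{n+1,\beta}\Big(\int_\Omega\delta^{-s}|u|^qdx\Big)^{2/q}\le\int_\Omega|\nabla u|^2dx,\qquad\forall u\in\Do(\Omega).
\end{equation}
The constant is sharp for each $\Omega$. Equality holds for some $u\ne0$ if and only if $\Omega$ is a half space.
\end{theorem}

Since \eqref{main} also holds in the plane and at $\beta=0$, one might expect it for all $\beta$. This is false in every dimension $N\ge4$.

\begin{theorem}\label{thm2}
Let $\Sigma=\R^n\times(0,2)$. Then $\mu_{n+1,\beta}(\Sigma)<\mu^*_{n+1,\beta}$ in each of the following cases:
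\begin{enumerate}
\item $n\ge6$ and $\beta=1$;
\item $n\ge3$ and $0<\beta<\beta_0(n)$, for some $\beta_0(n)>0$;
\item $n\ge n_0$ and $0<\beta\le2^*-(4/5)^{n+1}$, where $n_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

Thus in large dimensions, the set of $\beta$ for which \eqref{main} holds on all convex domains contains an interval ending at $2^*$, and is contained in an exponentially short one.

\subsection{Extremal functions on bounded domains}
For $a\ge1$ consider the ellipsoid $\mathcal E_a=\{|y|^2/a^2+t^2<1\}$.

\begin{theorem}\label{thm3}
Let $n$ and $\beta$ be as in any of the cases of Theorem \ref{thm2}.
\begin{enumerate}
\item For all large $a$, $\mu_{n+1,\beta}(\mathcal E_a)<\mu^*_{n+1,\beta}$ and $\mu_{n+1,\beta}(\mathcal E_a)$ is achieved.
\item There is $a_*>1$ such that $\mu_{n+1,\beta}(\mathcal E_{a_*})=\mu^*_{n+1,\beta}$ and $\mu_{n+1,\beta}(\mathcal E_{a_*})$ is achieved.
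\end{enumerate}
\end{theorem}

In every dimension $N\ge4$, part (1) disproves the conjecture of Sun and Wang, and part (2) disproves the conjecture of Wang and Zhu. The question of Wang and Zhu on non-convex domains has a negative answer for all $N\ge3$ and all exponents.

\begin{theorem}\label{thm4}
For every $n\ge2$ and $0<\beta<2^*$ there is a smooth bounded non-convex domain $\Omega$ such that $\mu_{n+1,\beta}(\Omega)$ equals $\mu^*_{n+1,\beta}$ and is not achieved.
\end{theorem}

We do not determine the exact set of exponents for which \eqref{main} holds, and we do not compute $\beta_0$, $\beta_1$ or $n_0$. In $\R^3$, the conjecture of Wang and Zhu remains open, and so does \eqref{main} for $\beta<\beta_1(2)$.

Section 2 collects facts about the extremal functions on the half space and proves Theorem \ref{thm1}. Section 3 treats the slab. In Section 4 we prove a compactness result and apply it to two families of examples, which give Theorems \ref{thm3} and \ref{thm4}.

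\section{Hardy-Sobolev inequalities on $\Rp$ and convex domains}

We write $\br x=(1+|x|^2)^{1/2}$ and $B_R=\{|x|<R\}$. Functions in $\Do(\Omega)$ are extended by zero. The constant $\mu(\Omega)$ is invariant under rigid motions and dilations. If domains $\Omega_k$ increase to $\Omega$, their distance functions converge locally uniformly in $\Omega$. Hence, as in \cite[Lemma 4.2]{WZ},
\begin{equation}\label{usc}
\limsup_{k\to\infty}\mu(\Omega_k)\le\mu(\Omega).
\end{equation}
If $0\le u\in\Do(\Omega)$ solves $-\Delta u=\lambda\delta^{-s}u^{q-1}$ and $\chi$ is a Lipschitz cutoff, then testing with $\chi^2u$ gives
\begin{equation}\label{cut}
\int|\nabla(\chi u)|^2=\lambda\int\chi^2\delta^{-s}u^q+\int|\nabla\chi|^2u^2.
\end{equation}

\subsection{Extremal functions on $\Rp$}
A nonnegative extremal function $U$ for $\mu^*$ solves
\begin{equation}\label{EL}
-\Delta U=\lambda t^{-s}U^{q-1}\quad\text{in }\Rp,
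\end{equation}
where $\lambda>0$ depends on the normalization. We use the classification of Dou, Sun, Wang and Zhu \cite[Theorem 1.6]{DSWZ}; see also \cite[Section 2.1.3]{WZ}. After a translation in $y$ and a dilation,
\begin{equation}\label{form}
U=\Big(\frac2D\Big)^{\frac{N-2}2}\psi(\varrho),\qquad D=(1+t)^2+|y|^2,\qquad1-\varrho^2=\frac{4t}D,
\end{equation}
where $\psi\in C^2[0,1)$, $\psi'(0)=0$ and $0<\psi\le C(1-\varrho)$. Here $\varrho$ is the radial variable after a M\"obius map onto the unit ball, and \eqref{EL} becomes
\begin{equation}\label{ball}
-(\varrho^{n}\psi')'=\lambda\varrho^{n}W\psi^{q-1},\qquad W=\Big(\frac2{1-\varrho^2}\Big)^s.
\end{equation}
So $\psi$ is decreasing. Since $q-s=\beta>0$, $\psi'$ is bounded. It follows that
\begin{equation}\label{decay}
U\le Ct\br x^{-N},\qquad|\nabla U|\le C\br x^{-N},
\end{equation}
with $C$ depending on $U$.

We also need the hyperbolic form of the equation, studied by Mancini and Sandeep \cite{MS}. Put $\varrho=\tanh(r/2)$. Then $\cosh r=\br x^2/(2t)$, and $r$ is the hyperbolic distance from $x$ to $(0,1)$. We have $U=t^{-(n-1)/2}F(r)$, where $F=(\frac{1-\varrho^2}2)^{(n-1)/2}\psi$ satisfies
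\begin{equation}\label{hyp}
F''+n\coth r\,F'+\frac{n^2-1}4F+\lambda F^{q-1}=0,\qquad 0<F\le F(0)\big(\cosh\tfrac r2\big)^{1-n}.
\end{equation}
Since $t^{-s}U^{q-2}=t^{-2}F^{q-2}$, testing \eqref{EL} with $U$ and using \eqref{hardy} gives
\begin{equation}\label{quarter}
\lambda F(0)^{q-2}\ge\tfrac14.
\end{equation}

An identity of Pohozaev type was used in \cite{SW} to find the sign of the mean curvature term. The second identity below plays the same role.

\begin{lemma}\label{poho}
The function $U$ in \eqref{form} satisfies
\begin{align}
\int_{\Rp}|\nabla_yU|^2&=\frac n2\Big(1-\frac2q\Big)\int_{\Rp}|\nabla U|^2,\label{P1}\\
\int_{\Rp}U_t\,y\cdot\nabla_yU&=-\frac{s\lambda}{2q}\int_{\Rp}t^{1-s}U^q<0.\label{P2}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{P1}, differentiate $J_{\Rp}[U(\tau y,t)]$ at its minimum $\tau=1$. For \eqref{P2}, multiply \eqref{EL} by $2t\,y\cdot\nabla_yU+t^2U_t$ and integrate by parts. By \eqref{decay} there are no boundary terms, and we get
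\[
4\int U_t\,y\cdot\nabla_yU=2(N-2)\int t|\nabla U|^2-\frac{2\lambda(2N-s)}q\int t^{1-s}U^q.
\]
Testing \eqref{EL} with $tU$ gives $\int t|\nabla U|^2=\lambda\int t^{1-s}U^q$. Now use $(N-2)q=2(N-s)$.
\end{proof}

\subsection{Hardy-Sobolev inequality on convex domains}
We compare $\Omega$ with a supporting half space $H$ in the dual form of the inequality. Passing from $\Omega$ to $H$ increases the Green function, but it also changes the weight. For small $s$ the first effect dominates. Duality and Green function comparison were used for a related inequality by Benguria, Frank and Loss \cite{BFL}. The pointwise bound in Step 2 is of the kind obtained by Han \cite{Han} for nearly critical equations.

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.}
For convex $\Omega$ we have $\mu(\Omega)\le\mu^*$ by Theorem A(b). If the inequality is strict, then by \eqref{usc} it is also strict for some smooth bounded convex domain, whose constant is achieved by Theorem A(c). It is therefore enough to prove the following: \emph{if $s$ is small, depending only on $n$, and the constant of a convex domain is achieved, then the domain is a half space.}

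Suppose not. Then there are $s_j\to0$, convex domains $\Omega_j$ which are not half spaces, and minimizers $u_j\ge0$. Dropping the index $j$, we have
\[
\int_\Omega\delta^{-s}u^q=1,\qquad-\Delta u=\mu f\ \text{ in }\Omega,\qquad f=\delta^{-s}u^{q-1}\mathbf 1_\Omega,\qquad\mu=\mu(\Omega)\le\mu^*.
\]
Below, $j$ is large and the constants $c,C>0$ do not depend on $j$.

\smallskip
\emph{Step 1. Normalization.}
Fixed test functions in $C_0^\infty(\Rp)$ show that $\limsup\mu^*\le S$ as $s\to0$. By H\"older's inequality and \eqref{hardy},
\[
1\le(4\mu)^{s/2}\Big(\int u^{2^*}\Big)^{1-s/2}.
\]
So $\mu\to S$, and $(u_j)$ is a minimizing sequence for the Sobolev quotient. By Lions' theorem \cite{Li}, such a sequence is relatively compact in $\Do(\R^N)$ up to translations and dilations. Applying these to $\Omega_j$ as well, we may assume that
\begin{equation}\label{bubble}
u_j\to c_N\br x^{2-N}\quad\text{in }\Do(\R^N),\qquad c_N>0.
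\end{equation}
If $B_R\not\subset\Omega$, then by convexity $u$ vanishes on a unit ball contained in $B_{R+2}$. Hence $0\in\Omega$ and
\[
L:=\delta(0)\to\infty.
\]
Let $R(\theta)\le\infty$ be the radial function of $\Omega$. Since $\delta$ is concave, $\delta(\rho\theta)\ge1-\rho/R(\theta)$. Integration in polar coordinates gives
\begin{equation}\label{dint}
\int_{\Omega\cap B_R}\delta^{-1/2}\le CR^N\qquad\text{for all }R>0.
\end{equation}

\emph{Step 2. We claim that}
\begin{equation}\label{ptw}
u\le C\br x^{2-N},\qquad u\le C\min\{\delta(x),L\}\br x^{1-N}.
\end{equation}
Let $\omega=(2/\br x^2)^{(N-2)/2}$, and regard $v=u/\omega$ as a function on $\mathbb S^N$ by stereographic projection. It is bounded in $H^1(\mathbb S^N)$. On the image of $\Omega$ it solves, with zero boundary values,
\[
-\Delta_{\mathbb S^N}v+\tfrac{N(N-2)}4v=Vv,\qquad V=\mu\,\omega^{-\frac4{N-2}}\delta^{-s}u^{q-2}\mathbf 1_\Omega.
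\]
By H\"older's inequality and \eqref{hardy}, for every measurable $Y\subset\mathbb S^N$,
\[
\int_YV^{N/2}\le C\Big(\int_Yv^{2^*}\Big)^{1-sN/4}.
\]
So by \eqref{bubble} the functions $V^{N/2}$ are uniformly integrable. Thus $V$ is the sum of a uniformly bounded function and a function of arbitrarily small $L^{N/2}$ norm. Testing with $v\min\{v,M\}^{p-2}$ and iterating, as in Brezis and Kato \cite{BK}, we see that $v$ is bounded in $L^p(\mathbb S^N)$ for each $p<\infty$.

Next, $V\le C(\delta^{-1/2}\br x)^{2s}v^{q-2}$, and $\delta^{-1/2}\br x\mathbf 1_\Omega$ is bounded in $L^1(\mathbb S^N)$ by \eqref{dint}. As $s\to0$, $V$ is bounded in $L^N(\mathbb S^N)$. Moser iteration gives $v\le C$, which is the first bound.

For the second bound, let $H\supset\Omega$ be a half space and let $\ell$ be the distance to $\partial H$. Its Green function is
\begin{equation}\label{green}
G_H(x,z)=c_N'\Big(|x-z|^{2-N}-\big(|x-z|^2+4\ell(x)\ell(z)\big)^{\frac{2-N}2}\Big).
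\end{equation}
It satisfies $G_\Omega\le G_H\le C\min\{\ell(x),\ell(z)\}|x-z|^{1-N}$. We may choose $H$ so that $\ell(x)=\delta(x)$. We may instead choose it so that $\ell(0)=L$, and then $\ell(z)\le2L\br z$. Since $u(x)=\mu\int G_\Omega(x,z)f(z)dz$, we obtain
\[
u(x)\le C\min\{\delta(x),L\}\int_\Omega|x-z|^{1-N}\br zf(z)\,dz.
\]
By the first bound, $\br zf(z)\le C\delta(z)^{-s}\br z^{-N-1/2}$, and this has bounded integral by \eqref{dint}. So the region $|z-x|\ge\br x/2$ contributes at most $C\br x^{1-N}$ to the last integral. On the remaining region $\br z\ge\br x/2$, and the $L^{2N}$ norm of $\delta^{-s}$ there is at most $C\br x^{1/2}$ by \eqref{dint}. By H\"older's inequality this region contributes at most $C\br x^{1/2-N}$. This proves \eqref{ptw}.

\smallskip
\emph{Step 3. We claim that}
\begin{equation}\label{sL}
s\le CL^{2-N}.
\end{equation}
Take $\chi\in C_0^\infty(B_{L/3})$ with $0\le\chi\le1$, $\chi=1$ on $B_{L/4}$ and $|\nabla\chi|\le C/L$. Set $\tilde u(x)=2^{1-N/2}(\chi u)(x/2)$. By \eqref{cut} and \eqref{ptw}, $\int|\nabla\tilde u|^2\le\mu+CL^{2-N}$. On $B_{L/3}$ we have $\delta(2x)\le\frac32\delta(x)$. Hence, by \eqref{dint} and \eqref{ptw},
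\[
\int\delta^{-s}\tilde u^q=2^s\int\delta(2x)^{-s}(\chi u)^q\ge(4/3)^s(1-CL^{2s-N}).
\]
Now $J_\Omega[\tilde u]\ge\mu$ gives $(4/3)^{2s/q}\le1+CL^{2-N}$, and \eqref{sL} follows.

\smallskip
\emph{Step 4. The change of weight.}
From now on $H=\{\ell>0\}$ is a supporting half space with $\ell(0)=L$. Put
\[
\Theta=\int_{H\setminus\Omega}|x|^{-2N}dx.
\]
Since $\Omega\ne H$ is convex, $0<\Theta\le CL^{-N}$. We claim that
\begin{equation}\label{geom}
0\le\ell(x)-\delta(x)\le C\Theta|x|(L+|x|)^N\qquad\text{in }\Omega.
\end{equation}
Let $R=\max\{|x|,L\}$ and $d=\ell(x)-\delta(x)\in[0,2R]$. Let $z\in\partial\Omega$ be nearest to $x$. Then $|z|\le3R$ and $\ell(z)\ge d$. The domain $\Omega$ occupies at most half of the volume of the ball $z+B_{2R}$, while $H$ occupies at least half of it plus $cdR^{N-1}$. Hence $\Theta\ge cdR^{-N-1}$. This proves \eqref{geom} for $|x|\ge L$. It also gives $\ell-\delta\le C\Theta L^{N+1}$ on $B_L$. As $\ell-\delta$ is convex and vanishes at $0$, \eqref{geom} follows on $B_L$ too.

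Consider
\[
X:=\int_\Omega\Big(\frac\ell\delta\Big)^{\frac s{q-1}}\delta^{-s}u^q-1\le s\int_\Omega(\ell-\delta)\delta^{-1-s}u^q.
\]
On $B_{L/2}$ we have $\delta\ge L/2$. By \eqref{geom} and \eqref{ptw}, this ball contributes at most $C\Theta L^{N-1}\int|x|u^q\le C\Theta L^{N-1}$ to the last integral. By the second bound in \eqref{ptw}, its complement contributes at most
\[
C\Theta L^{q-1-s}\int_{|x|>L/2}|x|^{N+1-(N-1)q}dx\le C\Theta L^s,
\]
because $2N+1-(N-1)q=1+2s-q<-\frac12$. With \eqref{sL} we conclude that
\begin{equation}\label{X}
0\le X\le C\Theta L\le C.
\end{equation}

\emph{Step 5. The change of Green function.}
By H\"older's inequality and the sharp inequality on $H$,
\[
\Big|\int f\phi\Big|\le(1+X)^{1-1/q}(\mu^*)^{-1/2}\|\nabla\phi\|_2,\qquad\forall\phi\in\Do(H).
\]
So $w=\mu\int G_H(\cdot,z)f(z)dz$ belongs to $\Do(H)$. Since $\mu\le\mu^*$, it satisfies $\int|\nabla w|^2\le\mu(1+X)^2$. Also $\int\nabla w\cdot\nabla u=\int|\nabla u|^2=\mu$. By Hardy's inequality on $H$ and \eqref{X},
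\[
\frac14\int_{H\setminus\Omega}\frac{w^2}{\ell^2}\le\int_H|\nabla(w-u)|^2=\int_H|\nabla w|^2-\mu\le C\Theta L.
\]
On the other hand, \eqref{sL} gives $L^s\to1$, so $\int_{B_1}f\ge c$ by \eqref{bubble}. For $z\in B_1$ and $x\in H$ with $|x|\ge L$, \eqref{green} gives $G_H(x,z)\ge cL\ell(x)|x|^{-N}$. Thus $w\ge cL\ell|x|^{-N}$ on $H\setminus\Omega$, and
\[
c\,\Theta L^2\le C\Theta L.
\]
This is impossible, since $\Theta>0$ and $L\to\infty$.
\hfill$\Box$

\section{Sharp constant on a slab}

In this section we prove Theorem \ref{thm2}. We take $U$ as in \eqref{form} and put
\[
e(t)=\int_{\R^n}U^2dy,\qquad m(t)=\lambda t^{-s}\int_{\R^n}U^qdy,\qquad E=\int_{\Rp}|\nabla U|^2=\int_0^\infty m\,dt.
\]

\subsection{Reflection and the case $\beta=1$}
Let $T_h=\R^n\times(0,h]$. Functions in $C_0^\infty(T_h)$ need not vanish at $t=h$.

\begin{lemma}\label{reflect}
For $Z\in C_0^\infty(T_h)$ set
\[
A=\int_{T_h}|\nabla(U+Z)|^2,\qquad B=\lambda\int_{T_h}t^{-s}|U+Z|^q.
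\]
Then $\mu(\Sigma)<\mu^*$ provided that
\begin{equation}\label{crit}
A-B+\Big(1-\frac2q\Big)B\log\frac{2B}E<0.
\end{equation}
Moreover,
\begin{equation}\label{AB}
\begin{split}
A-B={}&\int_{\{t=h\}}(U+2Z)U_t\,dy+\int_{T_h}|\nabla Z|^2\\
&-\lambda\int_{T_h}t^{-s}\big(|U+Z|^q-U^q-2U^{q-1}Z\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Reflect $U+Z$ evenly across $t=h$. The quotient of the resulting function on $\R^n\times(0,2h)$ is $\mu^*\frac AB(\frac{2B}E)^{1-2/q}$. By \eqref{crit},
\[
\frac AB<1-\Big(1-\frac2q\Big)\log\frac{2B}E\le\Big(\frac{2B}E\Big)^{-(1-2/q)},
\]
so this quotient is less than $\mu^*$. Formula \eqref{AB} follows by multiplying \eqref{EL} by $U+2Z$ and integrating over $T_h$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2} (1).}
For $\beta=1$ we may take $U=tD^{-N/2}$ and $\lambda=2N$, by \cite[Theorem 1.2]{WZ}. With $c_0=\int_{\R^n}(1+|\xi|^2)^{-N}d\xi$,
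\[
e=\frac{c_0t^2}{(1+t)^{N+1}},\qquad m=\frac{c_0(N+1)t}{(1+t)^{N+3}},\qquad E=\frac{c_0}{N+2}.
\]
Take $Z=0$ and $h=4/(N+1)$, and put $\eta=(1+h)^{-N-2}$. Then $A-B=e'(h)/2$, $1-2/q=1/(N+1)$, and $b:=B/E=1-(5+h)\eta$. Condition \eqref{crit} becomes
\begin{equation}\label{b1}
\frac{4(N+2)(N-3)}{N+1}\,\eta>b\log(2b).
\end{equation}
For $N=7$ we have $\eta=(2/3)^9$, and the two sides are $0.468\ldots$ and $0.461\ldots$.

In general, $\log(1+h)\le h/\sqrt{1+h}$ gives $\eta\ge\exp(-4)$. So $b\le1-5\exp(-4)$, and the right side of \eqref{b1} is less than $0.543$. The left side is $0.562\ldots$ for $N=8$ and $0.651\ldots$ for $N=9$. For $N\ge10$ it is at least $\frac{336}{11}\exp(-4)>0.559$.
\hfill$\Box$

\subsection{Exponents near the Hardy endpoint}
Fix $n\ge3$ and normalize $U$ by $F(0)=1$. A hat denotes the unitary Fourier transform in $y$, $K_0$ is the modified Bessel function, and $\gamma$ is Euler's constant. We use the formula \cite[6.576.4]{GR}
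\begin{equation}\label{mellin}
\int_0^\infty K_0(\rho)^2\rho^{\alpha-1}d\rho=2^{\alpha-3}\frac{\Gamma(\alpha/2)^4}{\Gamma(\alpha)},\qquad\alpha>0.
\end{equation}

\begin{lemma}\label{limit}
As $\beta\to0$, we have $\lambda\to\frac14$ and $U\to\sqrt t\,v$ in $C^1_{loc}(\Rp)$, where
\[
\hat v(k,t)=a(k)K_0(t|k|),\qquad a(k)=cK_0(|k|),\quad c>0.
\]
Moreover, $U+t|U_t|\le C\br x^{1-n}$ with $C$ independent of small $\beta$, and
\begin{equation}\label{Elim}
\Big(1-\frac2q\Big)E\to\frac1n\int_{\R^n}a^2dk.
\end{equation}
\end{lemma}

\begin{proof}
We have $0<F\le1$, and $\lambda\ge\frac14$ by \eqref{quarter}. Suppose that $\lambda\to\infty$ along a sequence. Then $F(\rho/\sqrt\lambda)$ converges to the regular solution of $g''+ng'/\rho+g=0$ with $g(0)=1$. This solution changes sign, a contradiction.

So $\lambda$ is bounded. If $\lambda\to\lambda_0$ along a sequence, then $F$ converges in $C^1_{loc}[0,\infty)$ to the regular solution of
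\[
F_0''+n\coth r\,F_0'+\big(\tfrac{n^2-1}4+\lambda_0\big)F_0=0,\qquad F_0(0)=1.
\]
The function $g=(\sinh r)^{n/2}F_0$ satisfies $g''+(\lambda_0-\frac14+o(1))g=0$ as $r\to\infty$, so it oscillates if $\lambda_0>\frac14$. Hence $\lambda_0=\frac14$, and $F_0$ is the spherical function of hyperbolic space at the bottom of the spectrum. Its integral representation (see \cite[Chapter IV]{He}) reads
\[
F_0(r)=c\int_{\R^n}\Big(\frac t{t^2+|y-\xi|^2}\Big)^{n/2}\frac{d\xi}{(1+|\xi|^2)^{n/2}}.
\]
The Fourier transform of $(t^2+|y|^2)^{-n/2}$ is a constant multiple of $K_0(t|k|)$. This gives the formula for $\hat v$.

Integrating \eqref{hyp} once gives $|F'|\le C\tanh r\,(\cosh r)^{(1-n)/2}$. Since $|\nabla r|=1/t$ and $|\nabla_yr|=|y|/(t\sinh r)$, we get, uniformly in small $\beta$,
\[
U+t|U_t|\le C\br x^{1-n},\qquad|\nabla_yU|\le C\br x^{-n}.
\]
By dominated convergence and \eqref{mellin} with $\alpha=2$,
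\[
\int_{\Rp}|\nabla_yU|^2\to\int_{\Rp}t|\nabla_yv|^2=\frac12\int_{\R^n}a^2dk.
\]
Now \eqref{Elim} follows from \eqref{P1}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2} (2).}
\emph{Step 1. Passage to the limit.}
Fix $h>0$ and $z\in C_0^\infty(T_h)$. Take $Z=\sqrt t\,z$ and let $\beta\to0$. Since $n\ge3$, $\br y^{2-2n}$ is integrable on $\R^n$, so we can pass to the limit in \eqref{AB}. We have $|\nabla Z|^2-Z^2/(4t^2)=t|\nabla z|^2+zz_t$, and therefore
\[
A-B\to I[z]:=\int_{\{t=h\}}\Big(\frac12(v+z)^2+hv_t(v+2z)\Big)dy+\int_{T_h}t|\nabla z|^2.
\]
Also $B\le E+O(1)$ and $E\to\infty$. By \eqref{Elim}, condition \eqref{crit} holds for all small $\beta$ if
\begin{equation}\label{goal}
I[z]+\frac{\log2}n\int_{\R^n}a^2dk<0.
\end{equation}
The functional $I$ is continuous on the space of functions with $\int_{T_h}t(|\nabla z|^2+z^2)<\infty$. By truncation and a logarithmic cutoff at $t=0$, $C_0^\infty(T_h)$ is dense in this space. So it suffices to find any $z$ in this space that satisfies \eqref{goal}.

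\smallskip
\emph{Step 2. The test function.}
Put $\tau=t/h$, $\kappa=h|k|$ and $K(\tau)=K_0(\kappa\tau)$. Define
\[
\hat z=a(k)\big(g(\tau)-K(\tau)\big),\qquad g=p(\tau)-\log\tau,\qquad p(\tau)=p_0-p_1(1-\tau),
\]
where $p_0$ and $p_1$ are real affine functions of $\kappa$. The function $K_0(\rho)+\log(\rho/2)+\gamma$ vanishes at $\rho=0$ and has bounded derivative on $(0,\infty)$. Since $a$ decays exponentially, $z$ is admissible. By Plancherel's theorem, $I[z]=\int a^2\Phi(\kappa)dk$, where
\[
\Phi=\frac12g(1)^2+K'(1)\big(2g(1)-K(1)\big)+\int_0^1\tau\big((g'-K')^2+\kappa^2(g-K)^2\big)d\tau.
\]
We integrate by parts, using $(\tau K')'=\kappa^2\tau K$, and get
\begin{align*}
\Phi&=\frac12g(1)^2+\lim_{\eps\to0}\Big[\int_\eps^1\tau(g'^2+\kappa^2g^2)d\tau+\eps K'(\eps)\big(2g(\eps)-K(\eps)\big)\Big]\\
&=\frac12p(1)^2-2p(1)+\int_0^1\tau\big(p'^2+\kappa^2g^2\big)d\tau-\log\frac\kappa2-\gamma.
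\end{align*}
That is,
\begin{equation}\label{Phi}
\Phi=\frac{p_0^2}2-2p_0+\frac{p_1^2}2+\kappa^2\Big(\frac{p_0^2}2+\frac{p_0}2+\frac14-\frac{p_0p_1}3-\frac{5p_1}{18}+\frac{p_1^2}{12}\Big)-\log\frac\kappa2-\gamma.
\end{equation}
Let $\E$ denote the mean with respect to the probability measure $a^2dk/\int a^2$. Then \eqref{goal} says that $\E\Phi+\frac{\log2}n<0$. By \eqref{mellin},
\begin{equation}\label{mom}
\E|k|^\alpha=2^\alpha\frac{\Gamma(\frac{n+\alpha}2)^4\,\Gamma(n)}{\Gamma(\frac n2)^4\,\Gamma(n+\alpha)},\qquad
\E\log|k|=\log2+2\frac{\Gamma'}\Gamma\Big(\frac n2\Big)-\frac{\Gamma'}\Gamma(n).
\end{equation}

\emph{Step 3. The case $n\ge4$.}
We have $\E|k|^2=n^3/(4(n+1))$. The standard bounds $-\frac1{12x^2}<\frac{\Gamma'}\Gamma(x)-\log x+\frac1{2x}<0$ give
\[
\frac12\log\E|k|^2-\E\log|k|\le-\frac12\log\Big(1+\frac1n\Big)+\frac3{2n}+\frac2{3n^2}\le\frac1n+\frac1{n^2}.
\]
Take $p_0=\frac32$ and $p_1=0$, so that $\Phi=-\frac{15}8+\frac{17}8\kappa^2-\log\frac\kappa2-\gamma$. Choose $h$ so that $\E\kappa^2=\frac4{17}$. Then
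\[
\E\Phi+\frac{\log2}n\le\Big(\frac{\log17}2-\frac{11}8-\gamma\Big)+\Big(\frac{1+\log2}n+\frac1{n^2}\Big)<-0.53+0.49<0.
\]

\emph{Step 4. The case $n=3$.}
Take $h=\frac12$, $p_0=2-\kappa$ and $p_1=\kappa/2$. By \eqref{Phi},
\[
\Phi=-2+\frac{31}8\kappa^2-\frac{107}{36}\kappa^3+\frac{11}{16}\kappa^4-\log\frac\kappa2-\gamma.
\]
By \eqref{mom},
\[
\E\kappa^2=\frac{27}{64},\quad\E\kappa^3=\frac{64}{15\pi^2},\quad\E\kappa^4=\frac{1125}{2048},\quad\E\log\kappa=\frac52-\gamma-4\log2.
\]
Therefore
\[
\E\Phi+\frac{\log2}3=-\frac92+\frac{837}{512}-\frac{1712}{135\pi^2}+\frac{12375}{32768}+\frac{16}3\log2=-0.075\ldots<0.
\]
This proves \eqref{goal} for all $n\ge3$.
\hfill$\Box$

\subsection{Large dimensions}
In this subsection $\lambda=1$, $N$ is large, and $c,C>0$ are absolute constants. The hypothesis of Theorem \ref{thm2} (3) gives
\begin{equation}\label{slow}
s\ge\tfrac12(4/5)^N.
\end{equation}

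\begin{lemma}\label{slices}
The functions $(1+t)^{N-3}e(t)$ and $(1+t)^{N-3}m(t)$ are nonincreasing for $t\ge1$. If $N$ is large and \eqref{slow} holds, then $e\le Cm$ on $[1,2]$.
\end{lemma}

\begin{proof}
Substitute $y=(1+t)\xi$ in \eqref{form}. Then
\[
(1+t)^{N-3}e(t)=2^{N-2}\int_{\R^n}\frac{\psi(\varrho)^2\,d\xi}{(1+|\xi|^2)^{N-2}},\qquad1-\varrho^2=\frac{4t}{(1+t)^2(1+|\xi|^2)}.
\]
Here $\varrho$ increases with $t\ge1$ and with $|\xi|$, and $\psi$ is decreasing. This proves the monotonicity for $e$. The same argument applies to $m$, since $q>2$ and $s>0$.

We next show that
\begin{equation}\label{half}
\psi(\tfrac12)^{q-2}\ge c.
\end{equation}
The function $\psi$ is superharmonic in the ball. Comparing it with the harmonic function $\varrho^{2-N}-1$ gives
\begin{equation}\label{comp}
\psi(\varrho)\ge\varrho_1^{N-2}\psi(\varrho_1)\qquad\text{if }\varrho_1\le\varrho\text{ and }\varrho^{2-N}\ge2.
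\end{equation}

Suppose first that $s\ge1$. By \eqref{quarter}, $\Lambda:=\psi(0)^{q-2}\ge\frac14$. Put $\varrho_1=(16\Lambda)^{-1/2}\le\frac12$. Since $W<8$ on $[0,\frac12]$, \eqref{ball} gives $\psi(\varrho_1)\ge\psi(0)(1-4\Lambda\varrho_1^2/N)\ge\psi(0)/2$. As $(N-2)(q-2)=4-2s\le2$, \eqref{comp} yields $\psi(\frac12)^{q-2}\ge2^{2-q}\Lambda\varrho_1^2\ge c$.

Suppose now that $s<1$. The function $Q=-\varrho^n\psi'$ is increasing and bounded. By \eqref{ball},
\[
\Big(\varrho^N\Big(\frac{\psi'^2}2+\frac{W\psi^q}q\Big)+\frac{N-2}2\varrho^n\psi\psi'\Big)'=\frac{sW+\varrho W'}q\,\varrho^n\psi^q\ge\frac sq\psi Q'.
\]
Integrating over $(0,1)$, and using $\psi(\varrho)=\int_\varrho^1Q(\rho)\rho^{-n}d\rho$, we get
\[
\frac12Q(1)^2\ge\frac sq\psi(\tfrac12)Q(\tfrac12)\ge\frac sq\cdot\frac{2^{N-2}-1}{N-2}\,Q(\tfrac12)^2.
\]
By \eqref{slow}, $Q(\frac12)\le\frac12Q(1)$ for large $N$. On $[\frac12,1)$ we have $\varrho^n\psi\le Q(1)(1-\varrho)$ and $(1-\varrho)W\le\frac43$. Hence
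\[
\frac12Q(1)\le\int_{1/2}^1\varrho^nW\psi^{q-1}d\varrho\le\frac23Q(1)\psi(\tfrac12)^{q-2}.
\]
This completes the proof of \eqref{half}.

Finally let $1\le t\le2$. For $|\xi|\le2$ we have $D\le45$ and $\varrho^2\le37/45$. So \eqref{half}, \eqref{comp} and the monotonicity of $\psi$ give
\[
t^{-s}U^{q-2}=t^{-s}(2/D)^{2-s}\psi^{q-2}\ge c\qquad\text{for }|\xi|\le2.
\]
The probability measure proportional to $(1+|\xi|^2)^{2-N}d\xi$ has second moment $\frac{N-1}{N-5}\le2$, so it gives mass at least $\frac12$ to $\{|\xi|\le2\}$. Since $\psi(\varrho)$ decreases with $|\xi|$, this set contributes at least half of $e(t)$. Thus $m(t)\ge ce(t)$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2} (3).}
Let $\chi(t)$ equal $1$ for $t\le\frac95$, equal $0$ for $t\ge2$, and be linear in between. Put $m_0=m(\frac{11}{10})$. Lemma \ref{slices} gives $m_0\le10E$ and
\[
e(\tfrac95)+\int_{9/5}^\infty m\,dt\le Cm(\tfrac95)\le C(3/4)^Nm_0.
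\]
By \eqref{cut},
\[
\int_\Sigma|\nabla(\chi U)|^2\le E+5e(\tfrac95)\le E+C(3/4)^Nm_0.
\]
For $1<t<2$ we have $\delta=2-t$ and $(t/\delta)^s-1\ge2s(t-1)$. So, for large $N$, \eqref{slow} gives
\[
\int_\Sigma\delta^{-s}(\chi U)^q\ge E+2s\int_1^{11/10}(t-1)m\,dt-\int_{9/5}^\infty m\,dt\ge E+\frac{sm_0}{200}.
\]
Since $\mu^*=E^{1-2/q}$ and $q\le4$,
\[
\frac{J_\Sigma[\chi U]}{\mu^*}\le\frac{1+C(3/4)^Nm_0/E}{1+c\,s\,m_0/E}.
\]
By \eqref{slow}, this is less than $1$ once $N$ exceeds an absolute constant.
\hfill$\Box$

\section{Some examples on bounded domains}

The examples rest on the fact that minimizers cannot concentrate where the mean curvature is positive. For domains $C^2$ close to a ball, concentration was excluded in \cite{SW}. The proof below uses a weighted energy estimate and does not need the non-degeneracy of $U$.

We consider sequences of smooth bounded domains $\Omega_j$ with the following property.

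\smallskip
\noindent{\bf (H)} There are $r_0,C>0$ such that, for any points $x_j\in\partial\Omega_j$ and in suitable orthonormal coordinates centered at $x_j$,
\[
\Omega_j\cap B_{r_0}=\{t>\varphi_j(y)\}\cap B_{r_0},\qquad\varphi_j(0)=0,\quad\nabla\varphi_j(0)=0,\quad|\nabla^2\varphi_j|\le C.
\]
Moreover, for any $\eps_j\to0^+$, a subsequence of $\nabla^2\varphi_j(\eps_jy)$ converges for almost every $y$ to a constant matrix with positive trace.

\begin{proposition}\label{compact}
Let $\Omega$ be a smooth bounded convex domain. Let $\Omega_j=\Psi_j(\Omega)$, where $\Psi_j$ are smooth diffeomorphisms of $\R^N$ which converge to the identity in $C^1_{loc}$. Then $\mu(\Omega_j)\to\mu(\Omega)$. If {\rm(H)} holds and each $\mu(\Omega_j)$ is achieved, then $\mu(\Omega)$ is achieved.
\end{proposition}

\begin{proof}
Write $\mu_j=\mu(\Omega_j)\le\mu^*$, and let $\delta_j$ be the distance function of $\Omega_j$. The bi-Lipschitz constants of $\Psi_j$ on $\overline\Omega$ tend to $1$. So $\mu_j\to\mu(\Omega)$, and Hardy's inequality holds on $\Omega_j$ with a uniform constant. Let $u_j\ge0$ be minimizers with $\int\delta_j^{-s}u_j^q=1$.

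\smallskip
\emph{Step 1. Compactness or concentration.}
On each Whitney cube $Q$ of $\Omega_j$, the Sobolev inequality and scaling give
\[
\Big(\int_Q\delta_j^{-s}u_j^q\Big)^{2/q}\le C\int_Q\big(|\nabla u_j|^2+\delta_j^{-2}u_j^2\big).
\]
Summing over $Q$, we get $1\le C\sup_Q(\int_Q\delta_j^{-s}u_j^q)^{1-2/q}$. So there are Whitney cubes $Q_j$, of diameter $\eps_j$, with $\int_{Q_j}\delta_j^{-s}u_j^q\ge c$.

Suppose that $\eps_j\not\to0$. Since $q<2^*$, a subsequence of $u_j$ has a nonzero weak limit $u\in\Do(\Omega)$, and $-\Delta u=\mu(\Omega)\delta^{-s}u^{q-1}$. Let $M=\int\delta^{-s}u^q\in(0,1]$. Then
\[
\mu(\Omega)M^{2/q}\le\int|\nabla u|^2=\mu(\Omega)M.
\]
So $M=1$ and $u$ is a minimizer.

It remains to rule out $\eps_j\to0$. In that case use the coordinates of (H) at a boundary point nearest to $Q_j$. Along a subsequence, $\eps_j^{-1}\nabla\varphi_j(\eps_jy)\to Py$ locally uniformly, where $P$ is a matrix with $\operatorname{tr}P>0$. The functions $U_j(x)=\eps_j^{(N-2)/2}u_j(\eps_jx)$ have a nonzero weak limit $U\in\Do(\Rp)$, which solves \eqref{EL} with $\lambda=\mu(\Omega)$. For $M=\int t^{-s}U^q\in(0,1]$ we now have $\mu^*M^{2/q}\le\mu(\Omega)M$. Hence $M=1$, $\mu(\Omega)=\mu^*$, $U$ is an extremal function, and $\nabla U_j\to\nabla U$ in $L^2(\R^N)$.

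\smallskip
\emph{Step 2. A weighted estimate.}
On a half space with the origin on its boundary, $\int|\nabla w|^2\ge\frac{N^2}4\int w^2/|x|^2$; see for example \cite{FTT}. By convexity, this holds on $\Omega$ with the pole at any boundary point. As $N^2/4>2$, it holds on $\Omega_j$ with constant $2$ for large $j$. So $Y_j:=\int|\nabla(|x|u_j)|^2\ge2\int u_j^2$. By \eqref{cut}, H\"older's inequality and the definition of $\mu_j$,
\begin{align*}
Y_j&=\int u_j^2+\mu_j\int|x|^2\delta_j^{-s}u_j^q\\
&\le\frac12Y_j+\mu_jR^2\eps_j^2+\Big(\int_{|x|>R\eps_j}\delta_j^{-s}u_j^q\Big)^{1-2/q}Y_j.
\end{align*}
Since $M=1$, we can fix $R$ so that the last term is at most $Y_j/4$ for large $j$. Thus $Y_j\le C\eps_j^2$, and
\begin{equation}\label{wt}
\int\big(u_j^2+|x|^2|\nabla u_j|^2+|x|^2\delta_j^{-s}u_j^q\big)\le C\eps_j^2.
\end{equation}

\emph{Step 3. Flattening the boundary.}
Fix a cutoff $0\le\chi\le1$ supported in $B_{r_0/4}$ and equal to $1$ near $0$. Set $\tilde u_j=\chi u_j$ and $w_j(y,t)=\tilde u_j(y,t+\varphi_j(y))$. Then $w_j\in\Do(\Rp)$.

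For $x\in\Omega_j\cap B_{r_0/4}$, a nearest boundary point lies in $\overline B_{2|x|}$, and $|\nabla\varphi_j|\le C|x|$ there. Hence $t-\varphi_j(y)\le(1+C|x|^2)\delta_j(x)$. By \eqref{cut} and \eqref{wt},
\[
\int t^{-s}w_j^q\ge1-C\eps_j^2,\qquad
\int|\nabla w_j|^2\le\mu_j+2\int\partial_t\tilde u_j\,\nabla\varphi_j\cdot\nabla_y\tilde u_j+C\eps_j^2.
\]
By \eqref{wt}, the region $|x|>R\eps_j$ contributes at most $C\eps_j/R$ to the last integral, for every $R$. On $B_{R\eps_j}$ we use the strong convergence of $\nabla U_j$. Since $U$ is radial in $y$ about some $y_0$, we obtain
\[
\frac1{\eps_j}\int\partial_t\tilde u_j\,\nabla\varphi_j\cdot\nabla_y\tilde u_j\to\int U_t\,Py\cdot\nabla_yU=\frac{\operatorname{tr}P}n\int U_t\,(y-y_0)\cdot\nabla_yU.
\]
This limit is negative by \eqref{P2}. Therefore $J_{\Rp}[w_j]\le\mu_j-c\eps_j<\mu^*$ for large $j$, a contradiction.
\end{proof}

\noindent{\bf Example 1. Ellipsoids (proof of Theorem \ref{thm3}).}
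As $a\to\infty$, $\mathcal E_a$ increases to a translate of $\Sigma$. So part (1) follows from Theorem \ref{thm2}, \eqref{usc} and Theorem A(c).

For part (2) we pass to a threshold value of the parameter, as is done for the second best constant in Sobolev inequalities on manifolds \cite{DD}. Let
\[
a_*=\inf\{a\ge1:\ \mu(\mathcal E_a)<\mu^*\}.
\]
The function $a\mapsto\mu(\mathcal E_a)$ is continuous by Proposition \ref{compact}. It is at most $\mu^*$, and it equals $\mu^*$ at $a=1$. Hence $\mu(\mathcal E_{a_*})=\mu^*$.

Choose $a_j\to a_*$ with $\mu(\mathcal E_{a_j})<\mu^*$. These constants are achieved. The domains $\mathcal E_{a_j}$ satisfy (H), because they converge smoothly to an ellipsoid. By Proposition \ref{compact}, $\mu(\mathcal E_{a_*})$ is achieved. Finally, $a_*>1$ by Theorem A(d).
\hfill$\Box$

\medskip
\noindent{\bf Example 2. A ball with a small saddle (proof of Theorem \ref{thm4}).}
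Let $\Omega$ be the unit ball centered at $(0,1)$. Take $\chi\in C^\infty(\R)$ with $\chi=1$ on $(-\infty,-2]$ and $\chi=0$ on $[-1,\infty)$. Set
\[
\zeta_j(y)=\chi(j^{-1}\log|y|)(y_1^2-y_2^2),\qquad P_0=\operatorname{diag}(2,-2,0,\dots,0).
\]
Then $\zeta_j$ is smooth and supported in $\{|y|\le\exp(-j)\}$, $\zeta_j\to0$ in $C^1$, and
\[
\nabla^2\zeta_j=\chi(j^{-1}\log|y|)P_0+O(1/j).
\]
Let $\Psi_j(y,t)=(y,t+\chi(t-\frac52)\zeta_j(y))$ and $\Omega_j=\Psi_j(\Omega)$, for large $j$. Near the origin, $\partial\Omega_j$ is the graph of $1-\sqrt{1-|y|^2}+\zeta_j$. Elsewhere it coincides with the sphere. One principal curvature at the origin equals $-1$, so $\Omega_j$ is not convex.

We check (H). The first part holds because $\Psi_j$ is bounded in $C^2$ and tends to the identity in $C^1$. If a subsequence of $x_j$ stays away from the origin, the limit matrix is the identity $I_n$.

Otherwise $x_j=(y_j,t_j)\to0$. The tangent planes at $x_j$ become horizontal, so we can take coordinate axes which converge to the original ones. For fixed $y$,
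\[
\nabla^2\varphi_j(\eps_jy)=I_n+\chi\big(j^{-1}\log|y_j+\eps_j(y+o(1))|\big)P_0+o(1).
\]
Along a subsequence, $|y_j+\eps_jy|/(|y_j|+\eps_j)$ has a finite positive limit for all but at most one $y$, and $\chi(j^{-1}\log(|y_j|+\eps_j))$ tends to a number $\theta$. So $\nabla^2\varphi_j(\eps_jy)\to I_n+\theta P_0$ almost everywhere. This matrix has trace $n$, and (H) holds. The same argument applies to every subsequence of $(\Omega_j)$.

If $\mu(\Omega_j)$ were achieved for infinitely many $j$, Proposition \ref{compact} would give a minimizer on the ball, contrary to Theorem A(d). So for large $j$ the constant $\mu(\Omega_j)$ is not achieved. By Theorem A(b) and (c), it equals $\mu^*$.
\hfill$\Box$

\end{document}
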